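\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{One martingale estimate for two population models\\ with constrained migrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A critical Galton-Watson population spreads over islands of limited capacity, the
individuals in excess leaving to found new colonies. Normand obtained the scaling limit of
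the empirical measure of the island populations in two cases, according to whether the
resources regrow or not. We give a short common proof of both theorems, under the original
assumptions. It rests on a single estimate, derived from Taylor's formula and applied to a
sine, an exponential and a hyperbolic function. No invariance principle, local time or
excursion theory is needed. The computation also corrects, in both statements, the
intensity of the islands without colonies.
\end{abstract}

\section{Introduction}

This note originates in Normand's paper \cite{Normand}, which takes up Bertoin's study of
branching populations divided into colonies \cite{BertoinToA,BertoinAR}. In Bertoin's
setting, the numbers of sedentary and migrant children are i.i.d.\ from one individual to
another. In Normand's, a child leaves only when its island cannot feed it, so that
migrations depend on the past of the whole island.

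There are two models. With fossil resources, an island supports $r$ individuals over its
entire history. With regrowing resources, it supports $r$ individuals at a time. In both,
each migrant settles alone on a new island. One starts from $N$ founders, takes $r$ of order
$N^2$ in the first model and $N$ in the second, and divides the population of each island
by $N^2$. The main results of \cite{Normand}, Theorems 4.5 and 5.3 there, assert that the
empirical measure of these rescaled populations converges in law, and describe the limit.

The only proofs we know are the original ones. They use asymptotics for hitting times and
ruin probabilities, and a tightness argument based on the Feller diffusion. The first model
then calls on the convergence of conditioned walks to the Brownian meander
\cite{Iglehart,Bolthausen}. The second calls on an invariance principle for local times,
Williams' decomposition of the Brownian excursion, a Ray-Knight theorem and a formula of
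Pitman and Yor for Bessel bridges. It is written out for $r=\lfloor cN\rfloor$ only. An
alternative derivation, sketched in \cite[Section 5.6]{Normand}, also goes through excursion
theory.

We shall use none of these tools, and never condition an island on having colonies. The
argument has three steps. First, we reduce both theorems to the convergence of the joint
Laplace transform of the population and the number of colonies of one island. Second, we
show that a solution of $\frac{\sigma^2}{2}u''=\alpha u$, evaluated along the exploration of
this island and suitably discounted, is a martingale up to a total error $o(1/N)$. Third, we
choose $u$. The functions $\sin\theta x$ and $e^{-qx}$ settle the first model, and a
combination of $\cosh$ and $\sinh$ settles the second, for any sequence $r_N\sim cN$.

The reader should be warned that the two theorems do not hold exactly as printed in
\cite{Normand}. Besides a misprint in the equation for the cumulant, the intensity of the
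islands without colonies is off by a factor $\sqrt c$ in the first model, and has to be
replaced by another measure in the second. We prove the corrected statements, with no
additional assumption, and explain in Section \ref{sec:comparison} why the changes are
forced. The supplementary result of \cite{Normand} on the genealogy of the islands
(Theorem 4.11 there) is not considered here.

Several ingredients are borrowed. The construction of the limit and the law of a fertile
island are Normand's. The first step follows the scheme of Bertoin
\cite[Lemma 1, Corollary 1 and Theorem 1]{BertoinAR}. Testing a random walk against
functions that give martingales for Brownian motion is a well-established method, see for
instance Denisov and Wachtel \cite{DW}. The function used for the second model is that of
Kennedy's martingale \cite{Kennedy}, which yields Taylor's formula for Brownian motion
stopped at a given distance below its maximum \cite{Taylor}. The passage to dimension three
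in the first model reflects Imhof's relation between the meander and the Bessel process
\cite{Imhof}. Our contribution is to show that one elementary estimate, under a second
moment only, is enough for both models.

Section \ref{sec:def} contains the definitions and the first step, and Section
\ref{sec:expl} the martingale estimate. Sections \ref{sec:first} and \ref{sec:second} each
state and prove one of the theorems.

\section{Definitions and techniques}\label{sec:def}

\subsection{Trees and islands}

Fix a reproduction law $\rho$ with mean $1$ and variance $\sigma^2\in(0,\infty)$; note that
$\rho(0)>0$. A Galton-Watson tree is built from i.i.d.\ offspring numbers $(\xi_v)$ of law
$\rho$, indexed by the finite words $v$ of positive integers. It is a.s.\ finite. In the
second model, the individuals also have i.i.d.\ positive life-lengths with an atomless law,
independent of $(\xi_v)$, and children are born when their parent dies. Almost surely, no
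two deaths are simultaneous.

The root lives on an island with $r\geq1$ resources, whose \textbf{residents} and
\textbf{migrants} are defined as follows.
\begin{itemize}
\item \textit{First model.} The residents are the first $r$ individuals in breadth-first
order, or all of them if there are fewer. The migrants are the children of residents who are
not residents.
\item \textit{Second model.} Follow the island in chronological order. Whenever a death and
the ensuing births bring the number of its living inhabitants to $r+j$ with $j\geq1$, the
$j$ rightmost newborns are migrants, and are removed together with their progeny. The
individuals never removed are the residents.
\end{itemize}
The \textbf{population} of the island is its number of residents. Each migrant founds a new
island, called a \textbf{colony} of the first, and the same rule is applied to its subtree.
In this way the tree is partitioned into islands.

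\subsection{Notation and empirical measure}

Throughout, $c>0$ is fixed, $r=r_N$, and as $N\to\infty$,
\begin{equation}\label{eq:hyp}
r_N/N^2\to c\quad\text{(first model)},\qquad r_N/N\to c\quad\text{(second model)}.
\end{equation}
Let $P_N$ and $C_N$ be the population and the number of colonies of the island of the root.
Taking $N$ independent trees, let $\cP_N$ be the sum, over all their islands, of a Dirac
mass at the population divided by $N^2$. This is the measure $\cP^{(N)}_N(r_N)$ of
\cite{Normand}. It belongs to the space $\cM^+$ of Radon measures on $(0,\infty)$, endowed
with the vague topology. We write $C_K$ for the set of nonnegative continuous functions with
compact support in $(0,\infty)$, extended by $f(0)=0$. The \textbf{cumulant} of a random
measure $\cP$ is the map $f\mapsto-\ln\E\,e^{-\la\cP,f\ra}$ on $C_K$.

We use two textbook continuity theorems \cite[Theorems 5.3 and 16.16]{Kallenberg}. Finite
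measures on $\R^d$ (resp.\ $[0,\infty)^d$) converge weakly to a given finite measure if
their Fourier (resp.\ Laplace) transforms converge pointwise to its transform. Random
measures converge in distribution in $\cM^+$ to a given random measure if their cumulants
converge pointwise to its cumulant.

Both limits will have the following form. Take a measure $\nu$ on $(0,\infty)$ with
$\int(1\wedge x)\,\nu(\dd x)<\infty$ and a pair $(P,C)$ of positive random variables with
$\E\,C<\infty$, and set $\Lambda=1/\E\,C$. Build a tree whose root has \textbf{fertility}
$y$. A vertex of fertility $s$ has a Poisson number of children, of mean $\Lambda s$, and
carries a Poisson measure of intensity $s\nu$. Each child receives a copy of $(P,C)$ as its
population and fertility. All these choices are made independently. Let $\eta_y$ be the sum
of all the Poisson measures and of the Dirac masses at the populations of the vertices other
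than the root. Away from the root, the offspring law has mean $\Lambda\E\,C=1$ and charges
$0$. So the tree is a.s.\ finite and $\eta_y\in\cM^+$. We call $\eta=\eta_1$ the
\textbf{measure associated with $\nu$ and $(P,C)$}.

\subsection{General technique of proof}

For $\alpha,\beta\geq0$, let
\begin{align*}
\Psi_N(\alpha,\beta)&=N\,\E\left(1-e^{-\alpha P_N/N^2-\beta C_N/N}\right),\\
\Psi(\alpha,\beta)&=\int(1-e^{-\alpha x})\,\nu(\dd x)
+\Lambda\,\E\left(1-e^{-\alpha P-\beta C}\right).
\end{align*}

\begin{prop}\label{prop:criterion}
If $\Psi_N\to\Psi$ pointwise on $[0,\infty)^2$, then $\cP_N$ converges in distribution in
$\cM^+$ to $\eta$. For $f\in C_K$, the cumulant of $\eta$ at $f$ is the unique solution
$\kappa\geq0$ of
\begin{equation}\label{eq:cumu}
\kappa=\int(1-e^{-f(x)})\,\nu(\dd x)+\Lambda\,\E\left(1-e^{-f(P)-\kappa C}\right).
\end{equation}
\end{prop}

\begin{proof}
Fix $f$, and write $F(\kappa)$ for the right-hand side of \eqref{eq:cumu}.

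1. Let $k(y)$ be the cumulant of $\eta_y$ at $f$. Decomposing at the root and using the
exponential formula for Poisson measures, we get
\[
k(y)=y\left(\int(1-e^{-f})\,\dd\nu+\Lambda\,\E\left(1-e^{-f(P)-k(C)}\right)\right).
\]
Hence $k(y)=yk(1)$, and $\kappa:=k(1)$ solves \eqref{eq:cumu}. For $0\leq\beta<\beta'$, we
have $F(\beta')-F(\beta)<(\beta'-\beta)\Lambda\E\,C=\beta'-\beta$. So
$H(\beta):=\beta-F(\beta)$ is strictly increasing, and $\kappa$ is its only zero.

2. Writing $\cL$ for the law of a random variable, consider the measures
$\Pi_N=N\cL(P_N/N^2,C_N/N)$ and $\Pi=\nu\otimes\delta_0+\Lambda\cL(P,C)$ on $[0,\infty)^2$,
and let $w(x,y)=1-e^{-x-y}$. The finite measure $w\Pi_N$ has Laplace transform
$\Psi_N(\alpha+1,\beta+1)-\Psi_N(\alpha,\beta)$, and likewise for $w\Pi$. Thus
$w\Pi_N\to w\Pi$ weakly. For $\beta\geq0$, the function $(1-e^{-f(x)-\beta y})/w(x,y)$ is
bounded, since $f(x)=O(x)$. It is continuous off the origin, which none of these measures
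charges. Therefore
\[
F_N(\beta):=N\,\E\left(1-e^{-f(P_N/N^2)-\beta C_N/N}\right)\longrightarrow F(\beta).
\]

3. Let $\kappa_N\in[0,\infty)$ be the cumulant of $\cP_N$ at $f$, so that a single tree has
cumulant $\kappa_N/N$. Given $(P_N,C_N)$, the subtrees of the migrants are independent
copies of the whole tree (Lemma \ref{lem:branching} below). Hence
$e^{-\kappa_N/N}=\E\,e^{-f(P_N/N^2)-\kappa_NC_N/N}$. In other words, $\kappa_N$ is a zero of
\[
H_N(\beta):=N\,\E\left(e^{-f(P_N/N^2)-\beta(C_N-1)/N}-1\right)
=N(e^{\beta/N}-1)-e^{\beta/N}F_N(\beta).
\]
The function $H_N$ is convex, $H_N(0)\leq0$, and $H_N\to H$ pointwise. If $\beta>\kappa$,
then eventually $H_N(\beta)>0$; as $H_N\leq0$ on $[0,\kappa_N]$, this gives
$\kappa_N<\beta$. If $0\leq\beta<\kappa$, then eventually $H_N$ is negative at $0$ and at
$\beta$, hence on $[0,\beta]$, which gives $\kappa_N>\beta$. So $\kappa_N\to\kappa$.
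\end{proof}

\section{Exploration processes}\label{sec:expl}

\subsection{Exploring one island}

We reveal the island of the root by means of a list, which initially contains the root
alone. A step consists in picking an individual $v$ of the list, reading $\xi_v$, and
replacing $v$ by its children.
\begin{itemize}
\item In the first model, we pick the first individual in breadth-first order. We stop when
the list is empty or after $r_N$ steps. Those left in the list are the migrants.
\item In the second model, we pick the individual who dies first. If the list then has more
than $r_N$ members, the rightmost newborns in excess are discarded: they are the migrants.
A life-length is read only for the root and for the newborns who stay. We stop when the list
is empty.
\end{itemize}
Each resident is picked exactly once, so there are $P_N$ steps.

\begin{lemma}\label{lem:branching}
There is an i.i.d.\ sequence $(\zeta_n)_{n\geq1}$, with $1+\zeta_n$ of law $\rho$, such that
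the $n$-th individual picked has $1+\zeta_n$ children for $n\leq P_N$. Given $(P_N,C_N)$,
the subtrees of the migrants are independent copies of the whole tree.
\end{lemma}

\begin{proof}
Call history the sequence of the individuals picked so far, with their numbers of children.
There are countably many histories. The event that a given history occurs and that the next
pick is a given $v$ depends only on variables read along this history, so it is independent
of $\xi_v$. The first claim follows, after completing the sequence by independent variables
beyond $P_N$. Next, a complete history determines $P_N$ and the set of migrants. The event
that it occurs involves no variable attached to these migrants or to their descendants,
whence the second claim.
\end{proof}

Set $R=\infty$ in the first model and $R=r_N$ in the second. For $n\leq P_N$, let $X_n$ be
the length of the list after step $n$, let $D_n$ be the number of individuals discarded at
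this step, and let $L_n=D_1+\dots+D_n$. Then $X_0=1$, $L_0=0$ and
\[
X_n=(X_{n-1}+\zeta_n)\wedge R,\qquad D_n=(X_{n-1}+\zeta_n-R)^+ .
\]
In particular, $P_N$ is a stopping time for the filtration $(\cF_n)$ generated by
$(\zeta_n)$. The pair $(X_{P_N},L_{P_N})$ equals $(C_N,0)$ in the first model and $(0,C_N)$
in the second. In both cases,
\begin{equation}\label{eq:sum}
C_N=1+\zeta_1+\dots+\zeta_{P_N}.
\end{equation}

\begin{lemma}\label{lem:moments}
In both models, $\E\,P_N=O(N)$ and $\E\,C_N=1$.
\end{lemma}

\begin{proof}
Take an integer $m$ with $1\leq m\leq R$, and let $h(x)=((m-x)^+)^2$. Since $h$ is convex
and vanishes on $[m,\infty)$, we have for $1\leq n\leq P_N$
\[
h(X_n)-h(X_{n-1})-h'(X_{n-1})\zeta_n\geq\un_{\{X_{n-1}\leq m,\ \zeta_n=-1\}} .
\]
Sum over $n\leq P_N\wedge k$, take expectations and let $k\to\infty$. This gives
\[
\rho(0)\,\E\,\#\{0\leq n<P_N:X_n\leq m\}\leq h(0)-h(1)\leq2m .
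\]
In the second model, the choice $m=r_N$ yields $\E\,P_N\leq2r_N/\rho(0)$. In the first,
$(X_{n\wedge P_N})$ is a nonnegative martingale of mean $1$, so
$\P(n<P_N,\,X_n>N)\leq1/N$. As $P_N\leq r_N$, the choice $m=N$ yields
$\E\,P_N\leq2N/\rho(0)+r_N/N$. Both bounds are $O(N)$ by \eqref{eq:hyp}. Finally,
$\E\,C_N=1$ by \eqref{eq:sum} and Wald's identity.\footnote{For the second model, this is
the argument by which Wolff \cite{Wolff} shows that a critical queue with a finite buffer
loses one customer per cycle on average.}
\end{proof}

\subsection{An approximate martingale}

Write $b=R/N$, which is infinite in the first model and tends to $c$ in the second.

\begin{lemma}\label{lem:key}
Fix $\alpha\in\R$ and $\beta\geq0$, with $\alpha\geq0$ in the second model. For each $N$,
let $u=u_N$ be a $C^1$ function on $[0,\infty)$, with $u$ and $u'$ bounded uniformly in $N$.
Assume that $\frac{\sigma^2}{2}u''=\alpha u$ on $[0,b)$ and, in the second model, that
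$u(b+y)=e^{-\beta y}u(b)$ for $y\geq0$. Then
\[
\E\left(e^{-\alpha P_N/N^2-\beta L_{P_N}/N}\,u(X_{P_N}/N)\right)
=u(0)+\frac{u'(0)}{N}+o\left(\frac1N\right).
\]
\end{lemma}

\begin{proof}
The letter $A$ stands for constants that do not depend on $N$ or $n$. If $b$ is finite, we
define $u''(b)$ as a left derivative. By assumption, $|u''|\leq A$ everywhere, and $u''$ is
$A$-Lipschitz to the left of $b$. For $0\leq x\leq b$ and $x+t\geq0$, Taylor's formula gives
\begin{align*}
\left|u(x+t)-u(x)-tu'(x)-\frac{t^2}{2}u''(x)\right|
&=\left|\int_x^{x+t}(x+t-s)\bigl(u''(s)-u''(x)\bigr)\,\dd s\right|\\
&\leq At^2(1\wedge|t|)+A\bigl((x+t-b)^+\bigr)^2,
\end{align*}
where the two terms bound the parts of the integral to the left and to the right of $b$.

On the event $\{n\leq P_N\}\in\cF_{n-1}$, take $x=X_{n-1}/N$ and $t=\zeta_n/N$, so that
$(x+t-b)^+=D_n/N$. Since $D_n\leq|\zeta_n|$, we have
$D_n^2\leq\sqrt N D_n+\zeta_n^2\un_{\{|\zeta_n|>\sqrt N\}}$. Moreover $\zeta_n$ is centered
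with variance $\sigma^2$, and
\[
u(x)+\frac{\sigma^2}{2N^2}u''(x)=\left(1+\frac{\alpha}{N^2}\right)u(x)
=e^{\alpha/N^2}u(x)+O(N^{-4}).
\]
Consequently,
\begin{equation}\label{eq:onestep}
\left|\E\bigl(u(x+t)\mid\cF_{n-1}\bigr)-e^{\alpha/N^2}u(x)\right|
\leq\frac{A}{N^2}\left(\varepsilon_N+\sqrt N\,\E(D_n\mid\cF_{n-1})\right),
\end{equation}
where $\varepsilon_N=N^{-2}+\E\bigl(\zeta_1^2(1\wedge|\zeta_1|/\sqrt N)\bigr)$ tends to $0$
by dominated convergence.

Now let $M_n=e^{-\alpha n/N^2-\beta L_n/N}u(X_n/N)$. The assumption on $u$ beyond $b$ means
that $e^{-\beta D_n/N}u(X_n/N)=u(x+t)$, so
\[
M_n-M_{n-1}=e^{-\alpha n/N^2-\beta L_{n-1}/N}\left(u(x+t)-e^{\alpha/N^2}u(x)\right).
\]
The first factor is $\cF_{n-1}$-measurable. It is at most $A$ for $n\leq P_N$, because
either $\alpha\geq0$ or $P_N\leq r_N=O(N^2)$. The increments being bounded and $P_N$
integrable, we may sum over $n\leq P_N$ under the expectation. By \eqref{eq:onestep}, the
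inequality $L_{P_N}\leq C_N$ and Lemma \ref{lem:moments},
\[
\left|\E\,M_{P_N}-M_0\right|\leq\frac{A}{N^2}
\left(\varepsilon_N\,\E\,P_N+\sqrt N\,\E\,C_N\right)=o\left(\frac1N\right).
\]
To finish, note that $M_0=u(1/N)=u(0)+u'(0)/N+O(N^{-2})$.
\end{proof}

From now on, for $\alpha\geq0$, we write $q=\sqrt{2\alpha}/\sigma$.

\section{First model: fossil resources}\label{sec:first}

\subsection{Result}

Define
\[
g(x)=\frac{1}{\sigma\sqrt{2\pi x^3}},\qquad
\lambda=\int_c^\infty g(x)\,\dd x=\sqrt{\frac{2}{\pi\sigma^2c}} .
\]
Take $\nu(\dd x)=\un_{\{0<x<c\}}\,g(x)\,\dd x$ and $P=c$. Let $C$ have the Rayleigh density
$\frac{y}{c\sigma^2}e^{-y^2/(2c\sigma^2)}$ on $(0,\infty)$, so that
$\Lambda=1/\E\,C=\lambda$.

\begin{thm}\label{th:first}
In the first model, if $r_N/N^2\to c$, then $\cP_N$ converges in distribution in $\cM^+$ to
the measure associated with $\nu$ and $(c,C)$. Its cumulant at $f\in C_K$ is the unique
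solution $\kappa\geq0$ of
\[
\kappa=\int_0^c(1-e^{-f(x)})\,g(x)\,\dd x+\lambda\,\E\left(1-e^{-f(c)-\kappa C}\right).
\]
\end{thm}

\subsection{Proof}

By Proposition \ref{prop:criterion}, it suffices to show that $\Psi_N\to\Psi$. Recall that
$L_{P_N}=0$ and $X_{P_N}=C_N$, and observe that $P_N=r_N$ whenever $C_N>0$.

\medskip
1. For $\theta>0$, Lemma \ref{lem:key} with $u(x)=\sin\theta x$ and
$\alpha=-\sigma^2\theta^2/2$ gives
\[
N\,\E\sin(\theta C_N/N)\longrightarrow\theta\,e^{-c\sigma^2\theta^2/2}.
\]
As $\E\,C_N=1$, we may define a variable $Y_N$ by $\P(Y_N=k/N)=k\,\P(C_N=k)$ for $k\geq1$.
Let $U$ be independent of $Y_N$ and uniform on the unit sphere of $\R^3$. If $t\in\R^3$ has
norm $\theta$, then $t\cdot U$ is uniform on $[-\theta,\theta]$, so
\[
\E\,e^{i\,t\cdot Y_NU}=\E\,\frac{\sin\theta Y_N}{\theta Y_N}
=\frac N\theta\,\E\sin(\theta C_N/N)\longrightarrow e^{-c\sigma^2|t|^2/2}.
\]
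Hence $Y_NU$ converges in law to a centered Gaussian vector $G$ of $\R^3$ with covariance
$c\sigma^2I$, and $Y_N$ converges in law to $|G|$. The density of $|G|$ at $y$ is
$\lambda y$ times that of $C$. Testing against the bounded continuous function
$(1-e^{-\beta y})/y$, we obtain, for $\beta\geq0$,
\begin{equation}\label{eq:rayleigh}
N\,\E\left(1-e^{-\beta C_N/N}\right)\longrightarrow\lambda\,\E\left(1-e^{-\beta C}\right).
\end{equation}

2. For $\alpha\geq0$, Lemma \ref{lem:key} with $u(x)=e^{-qx}$ gives
$\Psi_N(\alpha,q)\to q$. Moreover, by \eqref{eq:rayleigh},
\[
\Psi_N(\alpha,\beta)-\Psi_N(\alpha,q)
=e^{-\alpha r_N/N^2}N\,\E\left(e^{-qC_N/N}-e^{-\beta C_N/N}\right)
\longrightarrow\Psi(\alpha,\beta)-\Psi(\alpha,q).
\]

3. It remains to check that $\Psi(\alpha,q)=q$. We use the classical integrals
\[
q=\int_0^\infty(1-e^{-\alpha x})\,g(x)\,\dd x,\qquad
\frac{e^{-qy}}{y}=\int_0^\infty e^{-\alpha x-y^2/(2\sigma^2x)}\,g(x)\,\dd x\quad(y>0).
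\]
Since $\E\,e^{-|G|^2/(2\sigma^2x)}=(1+c/x)^{-3/2}=g(x+c)/g(x)$, the second one gives
\[
\lambda\,\E\,e^{-qC}=\E\,\frac{e^{-q|G|}}{|G|}=\int_0^\infty e^{-\alpha x}g(x+c)\,\dd x .
\]
Thus $\lambda\,\E(1-e^{-\alpha c-qC})=\int_c^\infty(1-e^{-\alpha x})g(x)\,\dd x$, and the
first one gives $\Psi(\alpha,q)=q$. \qed

\section{Second model: regrowing resources}\label{sec:second}

\subsection{Result}

Let $z=qc=\sqrt{2\alpha}\,c/\sigma$. All the formulas below are extended by continuity to
$\alpha=0$. Define
\begin{equation}\label{eq:nu}
a_k=\frac{k^2\pi^2\sigma^2}{2c^2},\qquad
\nu(\dd x)=\frac2c\sum_{k\geq1}a_ke^{-a_kx}\,\dd x\quad(x>0).
\end{equation}
Then $\int x\,\nu(\dd x)<\infty$ and $\alpha/a_k=z^2/(k\pi)^2$. Euler's expansions of $\sinh$
and $\coth$, whose probabilistic meaning is surveyed in \cite{BPY}, read
\begin{equation}\label{eq:euler}
\frac{z}{\sinh z}=\prod_{k\geq1}\frac{a_k}{a_k+\alpha},\qquad
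\frac{z\coth z-1}{c}=\frac2c\sum_{k\geq1}\frac{\alpha}{a_k+\alpha}
=\int(1-e^{-\alpha x})\,\nu(\dd x).
\end{equation}
Let $C$ be exponential with mean $c$, so that $\Lambda=1/c$. Given $C$, let $P$ be the sum
of the atoms of a Poisson measure of intensity $C\nu$ and of independent exponential
variables, two of rate $a_k$ for each $k\geq1$. By \eqref{eq:euler},
$\E(e^{-\alpha P}\mid C)=(z/\sinh z)^2e^{-C(z\coth z-1)/c}$, whence
\begin{equation}\label{eq:PC}
\E\,e^{-\alpha P-\beta C}=\left(\frac{z}{\sinh z}\right)^2\frac{1}{\beta c+z\coth z}.
\end{equation}
This is the pair $(P,C)$ of \cite[Theorem 5.3]{Normand}.

\begin{thm}\label{th:second}
In the second model, if $r_N/N\to c$, then $\cP_N$ converges in distribution in $\cM^+$ to
the measure associated with $\nu$ and $(P,C)$, given by \eqref{eq:nu} and \eqref{eq:PC}. Its
cumulant at $f\in C_K$ is the unique solution $\kappa\geq0$ of
\[
\kappa=\int_0^\infty(1-e^{-f(x)})\,\nu(\dd x)+\frac1c\,\E\left(1-e^{-f(P)-\kappa C}\right).
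\]
\end{thm}

\subsection{Proof}

Again we only have to show that $\Psi_N\to\Psi$. Fix $\alpha,\beta\geq0$, recall that
$b=r_N/N\to c$, and take
\[
u(x)=\begin{cases}
\cosh q(b-x)+\dfrac\beta q\sinh q(b-x)&\text{if }0\leq x\leq b,\\[1ex]
e^{-\beta(x-b)}&\text{if }x\geq b.
\end{cases}
\]
Both expressions have value $1$ and derivative $-\beta$ at $b$, so Lemma \ref{lem:key}
applies. Since $X_{P_N}=0$, $L_{P_N}=C_N$ and $u(0)\geq1$, it gives
\[
\Psi_N(\alpha,\beta)=-\frac{u'(0)}{u(0)}+o(1)\longrightarrow
q\,\frac{q\sinh z+\beta\cosh z}{q\cosh z+\beta\sinh z}
=\frac1c\,\frac{z^2+\beta c\,z\coth z}{\beta c+z\coth z}.
\]
On the other hand, by \eqref{eq:euler} and \eqref{eq:PC},
\[
\Psi(\alpha,\beta)=\frac1c\left(z\coth z-\frac{z^2/\sinh^2z}{\beta c+z\coth z}\right).
\]
The two expressions agree, because $\coth^2z-1/\sinh^2z=1$. \qed

\subsection{Comparison with the original statements}\label{sec:comparison}

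Theorems \ref{th:first} and \ref{th:second} have the same assumptions, the same mode of
convergence and the same pairs $(P,C)$ as Theorems 4.5 and 5.3 of \cite{Normand}. They
differ on three points. Write $\mu(\dd x)=\frac12x^{-3/2}\,\dd x$, as in that paper.
\begin{enumerate}
\item The limiting cumulant equations are printed with $e^{-\kappa}$ on the left-hand side
in place of $\kappa$. For $f=0$, they would read $1=0$.
\item In the first model, the printed intensity is $\lambda\mu$ on $(0,c)$, whereas
$\nu=\sqrt c\,\lambda\mu$ there. The two agree only if $c=1$. An island of population less
than $r_N$ never feels the constraint, so the density indeed should not depend on $c$.
\item In the second model, the printed intensity is $\lambda\mu$, whereas \eqref{eq:nu} has
an exponential tail. The discrepancy arises in \cite[Section 5.4]{Normand}, where the
indicator of $\{C_N=0\}$ is dropped and the population of an island is then treated like the
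size of the whole tree. However, a tree with $N^2$ vertices has a fair chance of producing
migrants. In fact $\int x\,\mu(\dd x)=\infty$, while Lemma \ref{lem:moments} shows that the
measures $N\cL(P_N/N^2)$ have bounded first moments.
\end{enumerate}
The last two changes cannot be avoided. Once the law of $(P,C)$ is given, \eqref{eq:cumu}
expresses $\int(1-e^{-f})\,\dd\nu$ in terms of the limiting cumulant for every $f\in C_K$,
and these integrals determine $\nu$.

\end{document}
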